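\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\TD}{\operatorname{TD}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
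\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Torsion Dimension and Transfinite Powers of the Radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary Artin algebra $A$ and a non-zero ordinal $\alpha$, we show that $\rad_A^{\omega\alpha}\neq0$ forces the torsion dimension of $A$ to be at least $\alpha+1$. This improves a bound of Schlegel and is optimal for every finite $\alpha$. It proves one of the two implications in Schr\"oer's conjecture on the Krull-Gabriel dimension, over every base ring. We deduce it from a stronger statement: if the torsion dimension is at most $\gamma+2$, then the morphisms annihilated by all finitely presented functors of Krull-Gabriel dimension at most $\gamma$ form a nilpotent ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an Artin algebra. Schlegel \cite{Sch} introduced the \emph{torsion dimension} $\TD(A)$, the m-dimension of the lattice of functorially finite ideal torsion pairs in $\fmod A$. He showed that it is bounded by the Krull-Gabriel dimension $\KG(A)$. For hereditary $A$ he proved that it equals $0$, $2$ or $\infty$ according to the representation type \cite[Theorem D]{Sch}. Beyond the hereditary case, these dimensions are expected to be governed by the ordinal powers of the radical $\rad_A$ of $\fmod A$. The following is the form given in \cite[Conjecture 6.3]{Sch} to a conjecture of Schr\"oer \cite{Schr2}.

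\medskip\noindent
\textbf{Conjecture.} \textit{Let $\alpha$ be a non-zero ordinal.
\begin{itemize}
\item[\rm(i)] If $\KG(A)\geq\alpha+1$, then $\rad_A^{\omega\alpha}\neq0$.
\item[\rm(ii)] If $\rad_A^{\omega\alpha}\neq0$, then $\KG(A)\geq\alpha+1$.
\end{itemize}}
\medskip

Both parts hold for string algebras over an algebraically closed field \cite[Corollary 1.3]{LPP}. For $\alpha=1$, part (ii) is the theorem of Herzog \cite{Her} and Krause \cite{KrG} that $\KG(A)\neq1$. In general, the hypothesis of (ii) is known to give $\KG(A)\geq\alpha$ \cite[Corollary 8.14]{KrS} and $\TD(A)\geq\alpha$ \cite[Proposition 6.7]{Sch}. For tame hereditary algebras the latter bound is too small by one, and Schlegel closes this gap using a torsion class that is not functorially finite. We close it for all Artin algebras and all $\alpha$.

\medskip\noindent
\textbf{Theorem A} (Theorem \ref{main}). \textit{Let $\alpha$ be a non-zero ordinal. If $\rad_A^{\omega\alpha}\neq0$, then $\TD(A)\geq\alpha+1$. In particular, part {\rm(ii)} of the conjecture holds for every Artin algebra.}
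\medskip

The new cases are the finite $\alpha\geq2$, and in each of them the bound is attained (Remark \ref{sharp}). For example, $\TD(A)=2$ implies that $\rad_A^\omega$ is nilpotent.

Our argument applies to larger ideals than the powers of the radical. Let $\fa_\gamma$ consist of the morphisms $\varphi$ in $\fmod A$ with $F(\varphi)=0$ for every finitely presented functor $F$ of Krull-Gabriel dimension at most $\gamma$. Then $\rad_A^{\omega(1+\gamma)}\subseteq\fa_\gamma$, and this inclusion can be proper. It is elementary that $\fa_\gamma$ is nilpotent if $\KG(A)\leq\gamma+1$. We gain one further level.

\medskip\noindent
\textbf{Theorem B} (Theorem \ref{nil}). \textit{Let $\gamma$ be an ordinal. If $\TD(A)\leq\gamma+2$, then $\fa_\gamma$ is nilpotent.}
\medskip

The last layer of the Krull-Gabriel filtration is supported on generic modules. A transcendental endomorphism of such a module gives a functor from $\fmod A$ to Kronecker modules. We show that a power of $\fa_\gamma$ is sent into the infinite radical of the Kronecker algebra, which is nilpotent (Section 5). This requires control of all but finitely many tubes at once, and for that we use the following.

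\medskip\noindent
\textbf{Theorem C} (Theorem \ref{tame}). \textit{Suppose that $\TD(A)<\infty$. For each $d$ there are only finitely many generic modules of endolength at most $d$, and all but finitely many indecomposable modules in $\fmod A$ of endolength at most $d$ lie in homogeneous tubes.}
\medskip

Over algebraically closed fields, Theorem C follows from the theorems of Drozd \cite{Dr} and Crawley-Boevey \cite{CB88,CBgen}. For related results over perfect fields see \cite{BPS}. We need it over an arbitrary base ring, and give a proof in Sections 3 and 4. The method is Drozd's reduction algorithm, in a form modelled on Crawley-Boevey's lift categories \cite{CBlift,CB92}.

We do not prove part (i) of the conjecture. In particular, we do not decide whether $\TD(A)=\infty$ implies $\rad_A^\infty\neq0$.

\section{Preliminaries}

Let $A$ be an Artin $k$-algebra with Jacobson radical $J$. Modules are left modules and are counted up to isomorphism. From Section 3 on we assume that $A$ is basic, and that $k$ is local with maximal ideal $\fm$ and residue field $\kappa$. By Lemma \ref{equal}, passing to blocks and to a Morita equivalent algebra does not affect our results.

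\subsection*{The two dimensions}
Let $\cF$ be the abelian category of finitely presented functors $\fmod A\to\mathrm{Ab}$. Every object is a subquotient of a power of the forgetful functor $U_A$. Put $\cS_{-1}=0$. Let $\cS_{\gamma+1}$ consist of the objects of finite length in $\cF/\cS_\gamma$, and take unions at limit ordinals. Then $\KG(A)$ is the least $\gamma$ with $\cS_\gamma=\cF$, or $\infty$ if there is none. Thus
\[
\fa_\gamma=\{\varphi\mid F(\varphi)=0\text{ for all }F\in\cS_\gamma\}.
\]
Since $\cS_0$ contains the simple functors, $\fa_\gamma\subseteq\rad_A$ for $\gamma\geq0$.

By \cite[Corollary 2.9]{Sch}, $\TD(A)$ is the m-dimension of the lattice of $A$-stable subobjects of $U_A$ in $\cF$. We index m-dimension and powers of ideals as in \cite{Sch}. In particular $\rad_A^{\omega(\beta+1)}=\bigcap_m(\rad_A^{\omega\beta})^m$ for $\beta\geq1$. A wild hereditary Artin algebra has Krull-Gabriel dimension $\infty$ (\cite{Gei}, see also \cite[Theorem D]{Sch}). This applies to every species whose graph is a star with five arms.

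\subsection*{Definable subcategories}
A subcategory of a module category is \emph{definable} if it is closed under products, direct limits and pure submodules. An \emph{interpretation functor} is an additive functor on such a subcategory that commutes with products and direct limits. Those with values in $\mathrm{Ab}$ are exactly the functors given by pp-pairs \cite{KrE,Pr}. We extend functors in $\cF$ to $\Mod A$ by direct limits.

\subsection*{Endofinite modules}
The \emph{endolength} of a module is its length over its endomorphism ring. A module is \emph{generic} if it is indecomposable, of finite endolength and of infinite length. We use the following facts from \cite{CB92,CB94}.
\begin{itemize}
\item[(E1)] An endofinite module is a direct sum of modules with local endomorphism ring. Its endolength is the sum of the endolengths of the distinct summands.
\item[(E2)] A function $\cF\to\mathbb N$ that is additive on short exact sequences is a finite sum of functions $F\mapsto\operatorname{length}_{\End G}F(G)$, with $G$ indecomposable endofinite.
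\item[(E3)] Let $\cF/\cS$ be a length category and $F$ a simple object of it. There is an indecomposable endofinite module $G$ on which $\cS$ vanishes, such that $\End_{\cF/\cS}(F)$ is isomorphic to $\End(G)/\rad$ or its opposite.
\end{itemize}

\subsection*{Homogeneous tubes}
Over a connected Artin algebra that is not a local Nakayama algebra, an indecomposable module $M\cong\tau M$ lies in a homogeneous tube \cite{Ho}. Let $M_1,M_2,\dots$ be the modules of such a tube. The $k$-length of $\End(M_l)/\rad$ does not depend on $l$, so the endolength of $M_l$ is $l$ times that of $M_1$. Pasting almost split sequences gives exact sequences
\begin{equation}\label{eta}
0\longrightarrow M_j\longrightarrow M_l\longrightarrow M_{l-j}\longrightarrow0\qquad(j<l)
\end{equation}
whose covariant and contravariant defects have finite length and vanish outside the tube.

\subsection*{Curves and tame bimodules}
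A \emph{curve} is an Azumaya algebra $\Gamma$ over a Dedekind domain $C$, where $C$ is finite over a specified subring $Z=\kappa[x,1/h]$. It is hereditary, and finitely generated $Z$-torsion-free $\Gamma$-modules are projective. Its indecomposable modules of finite length are the uniserial modules $S[m]$ with $S$ simple. They form one homogeneous tube for each maximal ideal of $C$. The only generic $\Gamma$-module is the simple module over $\Gamma\otimes_Z\kappa(x)$.

Let $H$ be a tame hereditary $\kappa$-algebra with two simple modules; see \cite{DR,Ri,CB92}. It has exactly one generic module. For each $d$, only finitely many modules that are preprojective, preinjective or in a given tube have endolength at most $d$.

Let $\Sigma$ be a finite non-empty set of tubes. The modules $V$ with $\Hom(S,V)=0=\Ext^1(S,V)$ for all $S$ in $\Sigma$ are the modules over the universal localization $H_\Sigma$. They include the generic module and all other tubes. Such a module $V$ satisfies $\Hom(V,X)=0$ for $X$ preprojective, and $\Hom(X,V)=0$ for $X$ preinjective. The ring $H_\Sigma$ is a classical hereditary order \cite{CBreg}, and its centre is a finitely generated $\kappa$-algebra by the Artin-Tate lemma. So $H_\Sigma$ becomes a curve after adding finitely many tubes to $\Sigma$.

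\section{The Krull-Gabriel filtration and its annihilators}

We begin with two auxiliary lemmas. The first lets us compute the torsion dimension in $\cF$. Its proof adapts an argument of Formanek and Jategaonkar \cite{FJ}.

\begin{lem}\label{equal}
We have $\TD(A)=\KG(A)$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_r$ generate $A$ over $k$, and let $\cS$ be a Serre subcategory of $\cF$. Let $X\neq 0$ be an object of $\cF/\cS$ with an $A$-action and with no $A$-stable subobjects other than $0$ and $X$. In the ind-completion of $\cF/\cS$ the object $X$ is coherent, so it has a maximal subobject $Y$. The proper subobject $\bigcap a_i^{-1}Y$ is a directed union of $A$-stable subobjects lying in $\cF/\cS$. Hence it is zero. So $X$ embeds in $(X/Y)^r$ and has finite length.

Consequently, an object of $\cF/\cS$ with an $A$-action has finite length if and only if its lattice of $A$-stable subobjects does. Every $A$-stable subobject of $U_A$ in $\cF/\cS$ lifts to one in $\cF$, by replacing a lift $Y$ with $\sum a_iY$. By induction, the $\gamma$-th quotient lattice in the definition of $\TD(A)$ is therefore the lattice of $A$-stable subobjects of $U_A$ in $\cF/\cS_\gamma$. It is trivial if and only if $\cS_\gamma=\cF$.
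\end{proof}

The second lemma is essentially contained in \cite[Chapter 8]{KrS}.

\begin{lem}\label{easy}
Let $\gamma\geq0$. Every $F\in\cS_{\gamma+1}$ vanishes on a power of $\fa_\gamma$. Moreover, $\rad_A^{\omega(1+\gamma)}\subseteq\fa_\gamma$.
\end{lem}

\begin{proof}
Let $F$ have length $\ell$ modulo $\cS_\gamma$. Consider morphisms $\varphi_i\colon M_{i-1}\to M_i$ in $\fa_\gamma$ for $1\leq i\leq2\ell+2$. Take $z_0\in F(M_0)$, let $z_i$ be its image in $F(M_i)$, and let $F_i\subseteq F$ be generated by $z_i$. Some $F_{2i}/F_{2i+2}$ lies in $\cS_\gamma$ and hence vanishes on $\varphi_{2i+1}$. So $z_{2i+1}=F(\psi\varphi_{2i+2})z_{2i+1}$ for some $\psi$. As $\psi\varphi_{2i+2}$ is nilpotent, $z_{2i+1}=0$. This proves the first claim. The second follows by induction, since $\rad_A^\omega$ annihilates functors of finite length.
\end{proof}

\section{Reduction of projective presentations}

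Throughout this section we assume $\TD(A)<\infty$.

Let $\cC$ be the category of morphisms $X=(f\colon P_1\to P_0)$ between arbitrary projective $A$-modules with $f(P_1)\subseteq JP_0$. It is a definable subcategory of the modules over the triangular matrix algebra $T_2(A)$. The functor $\Cok\colon\cC\to\Mod A$ is full and dense. Each finitely generated object is the direct sum of a minimal presentation and an object $(P\to0)$. The assumption on $\TD(A)$ enters only through the next lemma.

\begin{lem}\label{wild}
Let $\cD\subseteq\cC$ be definable and let $H$ be a wild hereditary Artin algebra. There is no interpretation functor $\cD\to\Mod H$ such that every finitely generated $H$-module is the image of a finitely generated object.
\end{lem}

\begin{proof}
Suppose there is one. The forgetful functor on $\fmod H$ has a densely ordered chain of finitely presented subfunctors. It pulls back to a dense chain of pp-pairs on $\cD$ whose inclusions are proper on finitely generated objects. Every pp-pair has a finite filtration by subquotients of the functors $t_a(X)=P_a/JP_a$, $a=0,1$. So for some $a$, the pp-definable subfunctors of $t_a$, restricted to finitely generated objects of $\cD$, form a lattice of m-dimension $\infty$. This persists if we omit the finitely many indecomposables $(P\to0)$. Call the resulting lattice $L$.

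On minimal presentations $t_a=\Tor_a(A/J,\Cok-)$. The finitely generated objects of $\cC$ are covariantly finite in $\fmod T_2(A)$: approximate the source by a projective, form the pushout, and take generators for those maps from it to $A$ that send this projective into $J$. Hence on these objects a pp-definable subfunctor of $t_a$ is generated by a single element. As $\Cok$ is full, on minimal presentations it comes from a finitely generated subfunctor of $\Tor_a(A/J,-)$. So $L$ is a homomorphic image of the lattice of subobjects of $\Tor_a(A/J,-)$ in $\cF$. This contradicts $\KG(A)<\infty$.
\end{proof}

\subsection*{Stages}
For $X,X'\in\cC$ put
\begin{align*}
\Hom^0(X,X')&=\Hom_A(P_1,P_1')\oplus\Hom_A(P_0,P_0'),\\
\Hom^1(X,X')&=\Hom_A(P_1,JP_0').
\end{align*}
The map $\partial\theta=\theta_0f-f'\theta_1$ from $\Hom^0$ to $\Hom^1$ satisfies the Leibniz rule, and its kernel consists of the morphisms of $\cC$. For $b\in\Hom^1(X,X)$ put $X^b=(f+b\colon P_1\to P_0)$.

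We consider finite products $\Lambda=\prod\Lambda_i$ in which each $\Lambda_i$ is a finite dimensional division $\kappa$-algebra or a curve. In the first case put $Z_i=\kappa$ and $T_i=k$. In the second, lift $Z_i=\kappa[x,1/h]$ to $T_i=k[x,1/h]$. All bimodules are $k$-central.

\begin{df}
A \emph{stage} consists of data $\cD,\cN,\Lambda,\pi$ as follows.
\begin{itemize}
\item[(S1)] $\cD\subseteq\cC$ is definable, and $\cN(X,X')\subseteq\Hom^1(X,X')$ is a subgroup for all $X,X'\in\cD$. Call $\theta\in\Hom^0$ \emph{approximate} if $\partial\theta\in\cN$. We require $\cN$ to be stable under composition with approximate maps, so that these form a category $\cD_\cN$. For $b\in\cN(X,X)$ we require that $X^b\in\cD$ and that the identity $X\to X^b$ is an isomorphism in $\cD_\cN$.
\item[(S2)] $\pi=(\pi_i)\colon\cD_\cN\to\Mod\Lambda$ is $k$-linear, full and dense, and restricts to an interpretation functor on $\cD$. Its kernel $\cK$ is nilpotent and contains all approximate maps that vanish modulo $J$.
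\item[(S3)] The functors $P_a/JP_a$ on $\cD_\cN$ have finite filtrations with factors $U\otimes_{\Lambda_i}\pi_i(-)$. The bifunctor $\cN$ has a given finite filtration whose factors, the \emph{layers}, have the form
\[
\Hom_D\bigl(U\otimes_{\Lambda_i}\pi_i(-),\,U'\otimes_{\Lambda_j}\pi_j(-)\bigr).
\]
Here $D$ is a finite dimensional division $\kappa$-algebra, and $U,U'$ are finitely generated projective on the right.
\item[(S4)] For each curve $\Lambda_i$ there is $L_i\in\cD$ with an action of $T_i$ by morphisms of $\cC$, with the following property. For every $k$-free $T_i$-module $N$ we have $L_i\otimes_{T_i}N\in\cD$, and $\pi(L_i\otimes_{T_i}N)\cong\Lambda_i\otimes_{T_i}N$ naturally in $N$.
\end{itemize}
\end{df}

The \emph{initial stage} has $\cD=\cC$, $\cN=\Hom^1$, $\Lambda=A/J\times A/J$ and $\pi X=(P_1/JP_1,P_0/JP_0)$. Its layers come from the powers of $J$.

Fix a stage. By (S2), $\pi$ reflects isomorphisms, split monomorphisms and split epimorphisms, and direct sum decompositions lift along $\pi$. An object $X$ is finitely generated if and only if $\pi X$ is finite dimensional. If $\Lambda_i$ is a division ring, let $L_i$ be any lift of $\Lambda_i$; it has the property in (S4).

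By (S3), $\cN$ and $\cK$ turn direct sums in the first variable into products. They commute with direct sums in the second variable when the first is finitely generated. If $\Lambda_i$ is a curve, a module $U$ occurring in a layer is projective over the principal ideal domain $D\otimes_kT_i$. Hence, for every $D\otimes_kT_i$-module $M$,
\begin{equation}\label{comm}
\varphi\mapsto x\varphi-\varphi x\quad\text{is surjective on }\Hom_D(U,M),
\end{equation}
because its cokernel is $\Ext^1_{D\otimes T_i}(U,M)$.

Now suppose $\cN\neq0$. Let $\cN/\cN'$ be the top layer, with indices $(i,j)$, and put
\[
E=\cN/(\cN'+\partial\cK).
\]
By the Leibniz rule, $E$ is a quotient bifunctor of this layer, so we regard it as a bifunctor on $\Mod\Lambda$. Since the layer is exact, we have:
\begin{equation}\label{onto}
\begin{gathered}
\text{monomorphisms in the first variable and epimorphisms}\\
\text{in the second variable induce surjections on }E.
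\end{gathered}
\end{equation}
For $v\colon\pi X\to\pi X'$ let $\nabla v\in E(\pi X,\pi X')$ be the class of $\partial\theta$, where $\theta$ is an approximate lift of $v$. Then $\nabla$ satisfies the Leibniz rule, and $\nabla v=0$ if and only if $v$ lifts to $\cD_{\cN'}$. Replacing $X'$ by $X'^b$ changes $\nabla v$ by $-bv$.

\subsection*{Layers involving a curve}

\begin{lem}\label{star}
Let $Y=Y'\oplus Y''$ be a multiplicity-free finite dimensional $\Lambda$-module, and choose lifts of $Y'$ and $Y''$. Let $E^1\subseteq E^0\subseteq E(Y',Y)$ be sub-bimodules over $\End Y$ and $\End Y'$ such that
\[
\nabla\Hom(Y',Y)+E(Y',Y')+\rad(\End Y)E^0+E^0\rad(\End Y')\subseteq E^1.
\]
Then the species given by the bimodule $E^0/E^1$ is not wild.
\end{lem}

\begin{proof}
For $V\in\Add Y$ we have $E(Y',V)=\Hom(Y,V)\otimes_{\End Y}E(Y',Y)$. This has the subfunctors $E^a(V)=\Hom(Y,V)\otimes E^a$. Consider the objects $X\in\cD$ such that $V=\pi X$ lies in $\Add Y$, and $\nabla$ maps $\Hom(Y',V)$ into $E^0(V)$ and $\rad(Y',V)$ into $E^1(V)$. They form a definable subcategory. On it, $\nabla$ induces
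\[
\Hom(Y',V)/\rad\longrightarrow\bigl(\Hom(Y'',V)/\rad\bigr)\otimes E^0/E^1 .
\]
This map is linear over $\End Y'$, because $\nabla\End Y'\subseteq E^1$. So we obtain an interpretation functor to the representations of the species.

Let $X$ be a finite direct sum of lifts of summands of $Y$, taken from the chosen lifts. Then $\nabla$ has values in $E^1(V)$. Choose $b$ whose class is zero on the summands from $Y''$ and is given by arbitrary elements of $E^0(V)$ on the summands from $Y'$. Then $X^b$ lies in the subcategory, and every finite dimensional representation arises in this way. Now apply Lemma \ref{wild}.
\end{proof}

\begin{lem}\label{five}
\begin{itemize}
\item[\rm(a)] Let $\Lambda_j$ be a curve, and let $S$ be the simple module at a maximal ideal $\fp$ of its centre. Then $\fp^5E(V,S[m])=0$ for all $m$ and all finite dimensional $V$.
\item[\rm(b)] Let $\Lambda_i$ be a curve and $\Lambda_j$ a division ring. Then $E(-,\Lambda_j)$ is non-zero on at most four tubes.
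\end{itemize}
\end{lem}

\begin{proof}
(b) Otherwise let $Y'$ be a sum of five indecomposables from distinct tubes on which this functor is non-zero. Take $Y''=\Lambda_j$, $E^0=E(Y',Y)$ and $E^1=E^0\rad(\End Y')$. This gives a star with five arms, contradicting Lemma \ref{star}.

(a) Let $y$ be a uniformizer at $\fp$. Write $S[m]=P/y^mP$, where $P$ is indecomposable projective over the completion of $\Lambda_j$. The ring $\Delta=\End P$ has radical $y\Delta$, and the maps $S[a]\to S[b]$ are induced by $y^{\max(0,b-a)}\Delta$.

Suppose $y^5E(V,S[m])\neq0$ with $V$ indecomposable of length $n$. By \eqref{onto} we may assume $m\geq n+6$. Put $B=E(V,S[m])$ and choose $e\in B$ with $y^5e\notin y^6B$. For $0\leq c\leq4$ let $Y_c=S[m-5+2c]$. Let
\[
\sigma_c\colon S[m]\to Y_c\qquad\text{and}\qquad\rho_c\colon Y_c\to S[m]
\]
be induced by $y^c$ and $y^{5-c}$. Then $\rho_c\sigma_c=y^5$. Comparing exponents shows that $\rho_cg\sigma_{c'}\in y^6\End S[m]$ for every radical map $g\colon Y_{c'}\to Y_c$.

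Take $Y'=V$ and $Y''=\bigoplus Y_c$, and put $N=\Hom(V,Y)E(V,V)$. If $\Hom(V,Y_c)\neq0$, then it is generated over $\End V$ by a monomorphism $\iota$. By \eqref{onto} we can change the lift of $Y_c$ so that $\nabla\iota=0$. Then $\nabla\Hom(V,Y)\subseteq N$. A map $V\to S[m]$ factors through $S[m-6]$, so \eqref{onto} also gives $\Hom(V,S[m])E(V,V)\subseteq y^6B$.

Let $N'$ be the sub-bimodule generated by the elements $\sigma_ce$, and put
\[
E^0=N+N',\qquad E^1=N+\rad(\End Y)N'+N'\rad(\End V).
\]
If $\sigma_ce\in E^1$, applying $\rho_c$ gives
\[
y^5e\in y^6B+\End(S[m])\,y^5e\,\rad(\End V).
\]
As $\rad(\End V)$ is nilpotent, this forces $y^5e\in y^6B$, which is false. So $E^0/E^1$ is a star with five arms, contradicting Lemma \ref{star}.
\end{proof}

\begin{lem}\label{kill}
If $\Lambda_j$ is a curve, then a non-zero element of $Z_j$ annihilates $E$. If $\Lambda_i$ is a curve and $\Lambda_j$ is not, then a non-zero element of $Z_i$ annihilates $E$.
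\end{lem}

\begin{proof}
Put $T=T_i$, $T'=T_j$ and $R=T\otimes_kT'$. We first describe the bifunctors by finitely generated $R$-modules. Let $\Theta$ be $\Hom^0$, $\Hom^1$, a term of the filtration of $\cN$, or a layer. For $k$-free modules $N$ over $T$ and $N'$ over $T'$, write $\Theta(N,N')=\Theta(L_i\otimes_TN,L_j\otimes_{T'}N')$. We have
\[
\Theta(N,N')=\Hom_T(N,\Theta(T,N')).
\]
If $T\neq k$, this follows from the exactness of the layers and the resolution
\[
0\to T\otimes_kN\to T\otimes_kN\to N\to0
\]
given by $x\otimes1-1\otimes x$.

Let $\Theta^\flat\subseteq\Theta(T,R)$ consist of the elements that commute with $T$. For $\varphi\in\Hom_k(N,N')$ and $n\in N$, define $\varphi_n\colon R\to N'$ by $t\otimes t'\mapsto t'\varphi(tn)$. Sending $b\otimes\varphi$ to $(n\mapsto\varphi_nb)$ defines a map
\[
\mu\colon\Theta^\flat\otimes_R\Hom_k(N,N')\longrightarrow\Theta(N,N'),
\]
which is natural in $\Theta$.

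By (S3), the tops of the two components of $L_i$ are finitely generated and torsion-free over $Z_i$, hence projective over $A/J\otimes_kT$. So the components are finitely generated projective over $A\otimes_kT$. The same holds for $L_j$ and $T'$. Reducing to free modules shows that, for $\Theta=\Hom^0$ and $\Theta=\Hom^1$, the $R$-module $\Theta^\flat$ is finitely generated and $\mu$ is bijective. The same computation with $D$ in place of $A$ applies to the layers. By \eqref{comm}, passing to $\Theta^\flat$ is exact along the filtration of $\cN$. So $\mu$ is surjective for each term of that filtration.

Now put $Q=\Hom^{1\flat}/(\cN'^\flat+\partial\Hom^{0\flat})$, and let $Q_0$ be the image of $\cN^\flat$ in $Q$. A maximal ideal $\mathfrak M$ of $R$ contains monic polynomials $p\in T$ and $q\in T'$ that are irreducible modulo $\fm$. Here we take $p=0$ if $T=k$, and $q=0$ if $T'=k$. For $N=T/p^a$ and $N'=T'/q^a$ we have $\Hom_k(N,N')\cong R/(p^a,q^a)$. Therefore the image of $Q_0$ in $Q/(p^a,q^a)Q$ is a quotient of $E(\Lambda_i/p^a,\Lambda_j/q^a)$.

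If $\Lambda_j$ is a curve, Lemma \ref{five}(a) and Krull's intersection theorem give $q^5(Q_0)_{\mathfrak M}=0$. So each of the finitely many minimal primes of $Q_0$ contains such a $q$. A product $g$ of these polynomials annihilates $Q_0$. If $\Lambda_j$ is not a curve, Lemma \ref{five}(b) shows in the same way that $Q_0$ has finite support in $\operatorname{Spec}T$. Then a product $g$ of polynomials $p$ annihilates $Q_0$.

Thus for $b\in\cN^\flat$ we have $gb=b'+\partial\theta$ with $b'\in\cN'^\flat$ and $\theta\in\Hom^{0\flat}$. The map $\theta$ is approximate, and $\pi\theta=0$. This is clear for $i\neq j$. For $i=j$, the image of $\pi\theta$ in $\Lambda_i\otimes_\kappa Z_i$ is killed by the non-zero-divisor $x\otimes1-1\otimes x$. It follows that $\mu(\theta\otimes\varphi)\in\cK$ for all $\varphi$. Hence $g$ annihilates $E(\Lambda_i\otimes_TN,\Lambda_j\otimes_{T'}N')$ for all $N,N'$.

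Finally, every module over $Z_i$ or $Z_j$ is the reduction of a $k$-free module over $T$ or $T'$. A $\Lambda_j$-module $V'$ is a quotient of $\Lambda_j\otimes_{Z_j}V'$. A $\Lambda_i$-module $V$ embeds in $\Hom_{Z_i}(\Lambda_i,V)$, which is a summand of some $\Lambda_i\otimes_{Z_i}V^n$. So $g$ annihilates $E$ by \eqref{onto}.
\end{proof}

\subsection*{Layers between division rings}
Suppose that $\Lambda_i$ and $\Lambda_j$ are division rings, and let $\Lambda''$ be the product of the other factors. Then $E(V,V')=\Hom_{\Lambda_j}(W\otimes_{\Lambda_i}V_i,V_j')$ for a finite dimensional bimodule $W$.

Identify $v\in\pi_iX$ with a map $\pi L_i\to\pi X$, and put $w\cdot v=(\nabla v)(w)$ for $w\in W$. The Leibniz rule gives
\[
w\cdot(av)=(wa)\cdot v+\delta_a(w)v\qquad(a\in\Lambda_i).
\]
Here $\delta_a$ is obtained by applying $\nabla$ to right multiplication by $a$ on $\pi L_i$, and it is zero for $i\neq j$.

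If $i\neq j$, this makes $\pi_iX\oplus\pi_jX$ a module over the hereditary algebra $H$ of the bimodule $W$. If $i=j$, write $D=\Lambda_i$. Then $\delta$ defines a bimodule extension $0\to D\to\widetilde W\to W\to0$. In this case $\pi_iX$ is a module over the ring $H$ obtained from the tensor ring of $\widetilde W$ by identifying $1\in\widetilde W$ with the unit.

\begin{lem}\label{hstep}
The functor $\pi$ induces a full and dense functor $\cD_{\cN'}\to\Mod(H\times\Lambda'')$, which is an interpretation functor on $\cD$. Either $H$ is a representation-finite Artin algebra, or $\Mod H$ is the category of modules over a tame hereditary algebra with two simple modules, localized at no tube or at one tube.
\end{lem}

\begin{proof}
By the Leibniz rule, $\nabla v=0$ if and only if $v$ is $H$-linear. This gives fullness. Two $H$-structures on the same $\Lambda$-module $V$ differ by an element of $E(V,V)$, so passing from $X$ to $X^b$ gives density. The $H$-structure is natural on $\cD$, so we have an interpretation functor. For $i\neq j$ the claim now follows from Lemma \ref{wild}.

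Let $i=j$ and $r=\dim_DW$. If $r=0$, then $H=D$. If $r=1$, then $\widetilde W$ is a tame bimodule. The $H$-modules are its representations on which $1\in\widetilde W$ acts bijectively, and this is the localization at one tube.

Suppose $r\geq2$. The ring $H$ is filtered, with associated graded ring the tensor ring of $W$. Let $u\in H$ have degree $n\geq1$. Choose $v_1=u-1,v_2,\dots,v_s$ of degree $n$ whose leading terms form a left $D$-basis of $W^{\otimes n}$. These leading terms freely generate the left ideal of elements of degree at least $n$. So $H/\sum Hv_c$ is non-zero and finite dimensional, and $u$ fixes its generator.

If $H$ had only finitely many finite dimensional simple modules, their common annihilator would contain such an element $u$. It would act nilpotently on every finite dimensional module, which we have just excluded. So we can choose six of them, $S_0,\dots,S_5$. The group $\Ext^1_H(S_0,S_c)$ is the cokernel of a map
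\[
\Hom_D(S_0,S_c)\to\Hom_D(W\otimes S_0,S_c),
\]
and is non-zero since $r\geq2$.

The $H$-modules with a submodule in $\Add(S_1\oplus\dots\oplus S_5)$ and factor module in $\Add S_0$ form a definable subcategory, the submodule being the trace of $S_1,\dots,S_5$. Taking the extension class gives a dense interpretation functor to the representations of a star with five arms. This contradicts Lemma \ref{wild}.
\end{proof}

\subsection*{The reduction}
Fix a non-principal ultrafilter on $\mathbb N$. In this section and the next, ``almost all $n$'' refers to this ultrafilter.

\begin{prop}\label{reduce}
Let $X_1,X_2,\dots$ be objects of $\cC$ of bounded endolength. There is a stage with $\cN=0$ that satisfies:
\begin{itemize}
\item[$(\ast)$] Almost all $X_n$ lie in $\cD$. For each curve $\Lambda_i$ and each non-zero $g\in Z_i$, the element $g$ acts bijectively on $\pi_iX_n$ for almost all $n$.
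\end{itemize}
\end{prop}

\begin{proof}
The initial stage satisfies $(\ast)$. Whenever $\pi_iX_n=0$ for almost all $n$, we delete $\Lambda_i$ and restrict to the objects with $\pi_iX=0$.

Let $v$ be the number of division rings among the $\Lambda_i$. Let $u$ be the sum of the lengths over $\End X_n$ of the corresponding modules $\pi_iX_n$; it is constant for almost all $n$. Then $v\leq u$. Let $\ell$ be the number of layers. If $\ell>0$, we construct a new stage satisfying $(\ast)$ for which $(u,-v,\ell)$ is lexicographically smaller. This will prove the proposition.

\emph{Case 1: $\Lambda_i$ or $\Lambda_j$ is a curve.} Invert the element $g$ of Lemma \ref{kill}, restrict to the objects on which it acts bijectively, and localize the corresponding object in (S4). Now $E=0$, so $\pi$ is full on $\cD_{\cN'}$ and we may replace $\cN$ by $\cN'$. This preserves $(\ast)$, $u$ and $v$, and lowers $\ell$.

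\emph{Case 2: both are division rings.} Let $V_n$ be the $H$-module of $X_n$ given by Lemma \ref{hstep}. Its endolength is at most $u$.

If $H$ is representation-infinite, then by (E1) at most $u$ tubes contain a summand of almost all $V_n$. Choose a localization $\Gamma$ of $H$ at these and finitely many other tubes, such that $\Gamma$ is a curve. If $H$ is representation-finite, put $\Gamma=0$.

Only finitely many indecomposables of endolength at most $u$ are not $\Gamma$-modules. Let $Y$ be the direct sum of those among them that are summands of almost all $V_n$. Write $Y=Y^+\oplus Y^-$, where $Y^-$ is the preprojective part; in the representation-finite case put $Y^-=0$. Almost all $V_n$ belong to the class $\mathcal Y$ of modules
\[
V=V^+\oplus V^0\oplus V^-,\qquad V^\pm\in\Add Y^\pm,\quad V^0\in\Mod\Gamma.
\]
This class is definable, since $Y$ is finite dimensional. The submodule $V^+$ is the trace of $Y^+$, and $V^+\oplus V^0$ is the reject of $Y^-$. So
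\[
V\longmapsto\bigl(V^0,\ \Hom(Y,V)/\rad(Y,V)\bigr)
\]
is a full and dense interpretation functor from $\mathcal Y$ to the modules over the product of $\Gamma$ and the division rings of the summands of $Y$.

Refine the filtration $V^+\subseteq V^+\oplus V^0\subseteq V$ by the radical filtrations of $Y^\pm$ over $\End Y^\pm$. This gives a finite natural filtration of $V$. Its factors are obtained from the new components by tensoring with bimodules that are finitely generated projective on the right. In particular the new functor has nilpotent kernel.

Restrict $\cD$ to the objects whose $H$-module lies in $\mathcal Y$, replace $\cN$ by $\cN'$, and compose $\pi$ with the new functor. Use the filtration just described to refine the filtrations in (S3). Then (S1)--(S3) and $(\ast)$ hold, and (S4) holds for the old curves.

To obtain (S4) for $\Gamma$, choose an object $L$ over $\Gamma$ and a lift $s$ of $x$ to $\cD_{\cN'}$. Replacing $L$ by $L^b$ changes $\partial s$ by $sb-bs$. By \eqref{comm} this commutator is surjective on each layer, hence on $\cN'(L,L)$. So we may assume $\partial s=0$. Since $h(s)$ is invertible, $T=k[x,1/h]$ acts on $L$.

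For a $k$-free $T$-module $N$, the object $L\otimes_TN$ is the cokernel of $\xi=s\otimes1-1\otimes x$ on $L\otimes_kN$. The old functor $\pi$ sends $\xi$ to an injective map between modules over division rings. So $\xi$ is a split monomorphism in the old category $\cD_\cN$. Let $X$ be a complement, with projection $\rho$ and section $\sigma$. Then $\rho$ identifies $\Cok\xi$ with $X^b$ for $b=(\partial\rho)\sigma$. Hence $L\otimes_TN$ lies in the old $\cD$. Its $H$-module is the cokernel of $\pi\xi$, which is the one corresponding to $\Gamma\otimes_TN$. This proves (S4).

It remains to compare the triples. The length of $V_n$ over $\End X_n$ is the length of $V_n^0$ plus the lengths of the other new components, each multiplied by the endolength of the corresponding summand of $Y$. So $u$ decreases, unless $V_n^0=0$ for almost all $n$ and all indecomposable summands of $Y$ have endolength one.

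In that case $\Gamma$ is deleted. If $i\neq j$, then $Y$ is the sum of the two simple $H$-modules. If $i=j$, then either $v$ increases or $\End Y$ is a division ring. So if $v$ does not increase, it is unchanged and no layer is refined. Then $\ell$ decreases.
\end{proof}

\section{Generic modules and homogeneous tubes}

\begin{thm}\label{tame}
Suppose that $\TD(A)<\infty$, and let $d\in\mathbb N$.
\begin{itemize}
\item[\rm(a)] There are only finitely many generic modules of endolength at most $d$.
\item[\rm(b)] For each generic module $G$, the division ring $\End(G)/\rad$ contains an element that is transcendental over $\kappa$.
\item[\rm(c)] All but finitely many indecomposable modules in $\fmod A$ of endolength at most $d$ lie in homogeneous tubes.
\end{itemize}
\end{thm}

\begin{proof}
Let $\widehat M\in\cC$ denote a minimal presentation of $M$. Its tops are $\Tor_a(A/J,M)$, so its endolength is bounded in terms of that of $M$. A morphism into $\widehat M$ that is killed by $\Cok$ vanishes modulo $J$. It is therefore killed by $\pi$ in every stage.

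(a), (b) Apply Proposition \ref{reduce} to the presentations of a sequence $(G_n)$ of generic modules of bounded endolength. For almost all $n$, the module $\pi\widehat G_n$ is indecomposable, endofinite and infinite dimensional. So it is the generic module of one of the finitely many curves. As $\pi$ reflects isomorphisms, the $G_n$ cannot be pairwise non-isomorphic. For a constant sequence we see that $\End(G)/\rad\cong\End(\pi\widehat G)$, which contains $\kappa(x)$.

(c) By Hoshino's theorem, it suffices to rule out an infinite sequence of distinct non-projective indecomposables $M_n\not\cong\tau M_n$ of endolength at most $d$. Let $0\to\tau M_n\to B_n\to M_n\to0$ be almost split.

The modules $\tau M_n$ and $B_n$ have bounded endolength. Indeed, their $k$-lengths are at most a constant multiple of that of $M_n$, and $\End(\tau M_n)/\rad\cong\End(M_n)/\rad$. Further, if an indecomposable $B$ occurs $c>0$ times in $B_n$, then $c$ times the length of $\End(B)/\rad$ is the length of $\operatorname{Irr}(B,M_n)$. This is at least the length of $\End(M_n)/\rad$.

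Apply Proposition \ref{reduce} to the presentations of $\tau M_n\oplus B_n\oplus M_n$. For almost all $n$, the presentations of $M_n$ and $\tau M_n$ are sent to modules $S[m]$ and $S'[m']$ over curves. By $(\ast)$ we may assume that their tubes do not contain the image of an object $(P\to0)$.

Lift the sink map $S[m+1]\oplus S[m-1]\to S[m]$ to $\cD$ and apply $\Cok$. The result is not a split epimorphism, so it factors through $B_n$. Hence the sink map factors through the non-split map $\pi\widehat B_n\to S[m]$. By minimality, $S[m+1]\oplus S[m-1]$ is a summand of $\pi\widehat B_n$. Dually, so is $S'[m'+1]\oplus S'[m'-1]$.

Let $\lambda(M)$ be the $k$-length of $M/JM$. By (S3), it is a function of $\pi\widehat M$ that is additive on short exact sequences. So $\lambda(B_n)\geq2\lambda(M_n)$ and $\lambda(B_n)\geq2\lambda(\tau M_n)$, each with strict inequality if the summand is proper. But $\lambda(B_n)\leq\lambda(M_n)+\lambda(\tau M_n)$. Therefore
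\[
S[m+1]\oplus S[m-1]\cong\pi\widehat B_n\cong S'[m'+1]\oplus S'[m'-1].
\]
This gives $S[m]\cong S'[m']$ and so $M_n\cong\tau M_n$, a contradiction.
\end{proof}

\section{Kronecker functors and powers of the radical}

In this section $H$ is the Kronecker algebra over $\kappa$. Its tubes are indexed by the monic irreducible polynomials $p\in\kappa[x]$ and by $p=\infty$. Let $V_p[m]$ be the module of regular length $m$ in the tube $p$, and put $V_p=V_p[1]$. For an $H$-module $a,b\colon V\rightrightarrows V'$ and $p\neq\infty$, the groups $\Hom_H(V_p,-)$ and $\Ext^1_H(V_p,-)$ are the kernel and cokernel of
\begin{equation}\label{pencil}
a\otimes1-b\otimes x\colon\ V\otimes_\kappa\kappa[x]/p\longrightarrow V'\otimes_\kappa\kappa[x]/p .
\end{equation}
For $p=\infty$ they are the kernel and cokernel of $b$. Recall that $(\rad_H^\omega)^3=0$.

A \emph{Kronecker functor} $\Phi\colon\fmod A\to\fmod H$ is given by two morphisms $a,b\colon F_1\rightrightarrows F_0$ in $\cF$, where $\fm$ annihilates $F_1$ and $F_0$. Composition with $\Phi$ is an exact functor from finitely presented functors on $\fmod H$ to $\cF$.

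\begin{prop}\label{finite}
Suppose that $\TD(A)<\infty$, and let $\Phi$ be a Kronecker functor. For all but finitely many $p$, each $V_p[m]$ is a summand of $\Phi(M)$ for only finitely many indecomposable $M\in\fmod A$.
\end{prop}

\begin{proof}
\emph{Step 1: generators of bounded endolength.} Choose an epimorphism $\Hom(N_1,-)\to F_1$ and a presentation
\[
\Hom(N_2,-)\to\Hom(N_0,-)\to F_0\to0.
\]
Lift $a$ and $b$ to maps $N_0\to N_1$. For $p\neq\infty$ put $k_p=k[x]/\tilde p$, where $\tilde p$ is a monic lift of $p$. This ring is free and self-dual over $k$. By \eqref{pencil}, the functor $K_p=\Hom_H(V_p,\Phi-)$ is a quotient of $\Hom(N_p,-)$, where $N_p$ is the cokernel of a $k_p$-linear map $N_0\otimes_kk_p\to(N_1\oplus N_2)\otimes_kk_p$. So the endolength of $N_p$ is at most the $k$-length $d$ of $N_1\oplus N_2$, for every $p$.

\emph{Step 2: the excluded polynomials.} Let $\mathcal G$ be the finite set of generic $A$-modules of endolength at most $d$. By (E1), each $\Phi(G)$ with $G\in\mathcal G$ has only finitely many distinct indecomposable summands. Choose a preprojective module $P\in\fmod H$ that contains all preprojective ones among them as summands. Let $\Phi'\subseteq\Phi$ be the reject of $P$. This is again a Kronecker functor, and every map from a regular module to $\Phi(M)$ has image in $\Phi'(M)$. For $G\in\mathcal G$, the module $\Phi'(G)$ is $\Phi(G)$ with its preprojective summands removed.

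Choose $N\in\fmod A$ such that both components of $\Phi'$ are quotients of $\Hom(N,-)$. Call a homogeneous tube of $A$ \emph{good} if it contains no summand of $N$. By Theorem \ref{tame}(c), the set $\mathcal L$ of indecomposables in $\fmod A$ of endolength at most $d$ that lie outside the good tubes is finite.

Now fix $p\neq\infty$ such that no $\Phi(M)$ with $M\in\mathcal L\cup\mathcal G$ has a summand in the tube $p$. This excludes only finitely many $p$. The functor $C=\Ext^1_H(V_p,\Phi'-)$ vanishes on $\mathcal G$.

\emph{Step 3: good tubes.} Let $M_1,M_2,\dots$ be a good tube with $M_1$ of endolength at most $d$. We claim that for each $j$ there is $l>j$ such that $C$ vanishes on the map $M_j\to M_l$ in \eqref{eta}.

Every $F\in\cF$ is exact on all but finitely many almost split sequences, as one sees from a finite projective resolution of $F$. So the length of $F(M_l)$ over $\End M_l$ is an affine function of $l$ for large $l$. Its slope $\chi(F)$ defines an additive function $\cF\to\mathbb N$. This function vanishes on $\cS_0$ and satisfies $\chi(U_A)\leq d$. By (E2) it is a sum of length functions of modules in $\mathcal G$. Hence $\chi(C)=0$, so the length of $C(M_l)$ is eventually constant.

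As the tube is good, $\Hom(N,-)$ is exact on \eqref{eta}. The functor $C$ is a quotient of a power of $\Hom(N,-)$, so $C(M_l)\to C(M_{l-j})$ is surjective. For large $l$ it is therefore bijective. Then $C(M_j)\to C(M_l)$ is zero, as claimed.

\emph{Step 4: extending along the tube $p$.} Let $M$ be an indecomposable summand of $N_p$, let $v\colon V_p\to\Phi(M)$ be a morphism, and let $m\geq1$. We claim that there is $\varphi\colon M\to M'$ such that $\Cok\Hom(\varphi,-)$ has finite length and $\Phi(\varphi)v$ extends to $V_p[m]$.

If $M\in\mathcal L$, then $v$ has image in the preinjective part of $\Phi(M)$, and we can take $\varphi=1$. Otherwise $M$ lies in a good tube as in Step 3, and we use induction on $m$. The obstruction to extending a map $V_p[m]\to\Phi'(M_j)$ to $V_p[m+1]$ lies in $C(M_j)$. By Step 3 it dies under a map $M_j\to M_l$ whose defect has finite length. A composite of such maps again has defect of finite length. This proves the claim.

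Let $K_{p,m}\subseteq K_p$ be the image of $\Hom_H(V_p[m+1],\Phi-)$. By Step 1 and the claim, $K_p/K_{p,m}$ is a quotient of a finite sum of functors $\Cok\Hom(\varphi,-)$ of finite length. So it is non-zero on only finitely many indecomposables. If $V_p[m]$ is a summand of $\Phi(M)$, then its regular socle gives a non-zero element of $(K_p/K_{p,m})(M)$. The proposition follows.
\end{proof}

\begin{thm}\label{nil}
Let $\gamma$ be an ordinal. If $\TD(A)\leq\gamma+2$, then $\fa_\gamma$ is nilpotent.
\end{thm}

\begin{proof}
Put $I=\fa_\gamma$. The functors in $\cF$ that vanish on some power of $I$ form a Serre subcategory. It contains $\cS_{\gamma+1}$ by Lemma \ref{easy}. By Lemma \ref{equal}, $\cF/\cS_{\gamma+1}$ is a length category. So it suffices to show that each $F$ which is simple in this quotient vanishes on a power of $I$. For then $U_A$ does too.

The module attached to $F$ by (E3) is generic, because $\cS_0$ vanishes on it. By Theorem \ref{tame}(b), $F$ has an endomorphism $t$ in $\cF/\cS_{\gamma+1}$ that is transcendental over $\kappa$. Represent $t$ by a fraction $ab^{-1}$ with $a,b\colon F_1\rightrightarrows F_0$, where $b$ becomes invertible and $F_0\cong F$ in the quotient. Since $\fm$ acts as zero on a simple object, we may replace $F_1$ and $F_0$ by their subfunctors annihilated by $\fm$. This gives a Kronecker functor $\Phi$.

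Each $p(t)$ is invertible, so the map \eqref{pencil} for $\Phi$ is invertible modulo $\cS_{\gamma+1}$. Therefore
\[
\Theta_p\circ\Phi\in\cS_{\gamma+1}\quad\text{for all }p,\qquad\text{where }\Theta_p=\Hom_H(V_p,-)\oplus\Ext^1_H(V_p,-).
\]

For an indecomposable $V\in\fmod H$ let $S_V$ be the simple functor at $V$. Call $V$ \emph{deep} if $S_V\circ\Phi\notin\cS_\gamma$. The functor $\Theta_p$ is non-zero on every indecomposable that is preprojective, preinjective or in the tube $p$. For any finite set of such modules $V$, it has a finite filtration in which all the $S_V$ occur as factors.

It follows that $S_V\circ\Phi\in\cS_{\gamma+1}$ for all $V$. It also follows that each Auslander-Reiten component of $H$ contains only finitely many deep modules, since $\Theta_p\circ\Phi$ has finite length modulo $\cS_\gamma$. By Proposition \ref{finite}, for all but finitely many $p$ the functors $S_V\circ\Phi$ with $V$ in the tube $p$ have finite support. They then lie in $\cS_0\subseteq\cS_\gamma$. So there are only finitely many deep modules in total. Let $W$ be their direct sum.

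Choose $n$ with $\rad_H^n(W,W)=\rad_H^\omega(W,W)$. The functor
\[
\Psi=\Hom_H(W,-)/\rad_H^n(W,-)
\]
has finite length. So $\Psi\circ\Phi$ lies in $\cS_{\gamma+1}$ and vanishes on some power $I^m$.

Now let $\Theta$ be any functor of finite length on $\fmod H$. Let $\Theta'\subseteq\Theta$ be generated by $\Theta(W)$, and let $\Theta''$ be the largest subfunctor of $\Theta'$ that vanishes on $W$. The functors $\Theta/\Theta'$ and $\Theta''$ have no deep composition factors. So their composites with $\Phi$ lie in $\cS_\gamma$ and vanish on $I$. Since $\Theta$ vanishes on $\rad_H^n(W,W)$, the functor $\Theta'/\Theta''$ vanishes on $\rad_H^n$. Hence it is a quotient of a power of $\Psi$. Altogether, $\Theta\circ\Phi$ vanishes on $I^{m+2}$.

Apply this to $\Theta=\Hom_H(V,-)/\rad_H^s(V,-)$ for all $V\in\fmod H$ and all $s$. We obtain $\Phi(I^{m+2})\subseteq\rad_H^\omega$, and so $\Phi(I^{3m+6})=0$. Thus $F_0$ vanishes on a power of $I$, and therefore so does $F$.
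\end{proof}

\begin{thm}\label{main}
Let $\alpha$ be a non-zero ordinal. If $\rad_A^{\omega\alpha}\neq0$, then $\KG(A)=\TD(A)\geq\alpha+1$.
\end{thm}

\begin{proof}
Suppose that $\TD(A)\leq\alpha$. We show that $\rad_A^{\omega\alpha}=0$.

If $\alpha=1$, then $\KG(A)=0$ by Lemma \ref{equal} and \cite{Her,KrG}. So $A$ is representation-finite and $\rad_A$ is nilpotent.

If $2\leq\alpha<\omega$, then $\rad_A^{\omega(\alpha-1)}\subseteq\fa_{\alpha-2}$ by Lemma \ref{easy}. This ideal is nilpotent by Theorem \ref{nil}, so $\rad_A^{\omega\alpha}=0$.

If $\alpha$ is infinite, then $1+\alpha=\alpha$, and Lemma \ref{easy} gives $\rad_A^{\omega\alpha}\subseteq\fa_\alpha=0$.
\end{proof}

\begin{rem}\label{sharp}
For every integer $n\geq2$ there is a string algebra with $\KG(A)=n$ \cite{Schr1}. It satisfies $\rad_A^{\omega(n-1)}\neq0$ by \cite[Corollary 1.3]{LPP}. So the bound in Theorem \ref{main} is attained for every finite $\alpha$. For $n\geq3$ the ideal $\fa_{n-3}\supseteq\rad_A^{\omega(n-2)}$ of this algebra is not nilpotent. Hence, for no finite $\gamma$ can $\gamma+2$ be replaced by $\gamma+3$ in Theorem \ref{nil}.

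The inclusion in Lemma \ref{easy} can be proper. For the Kronecker algebra $\rad^{\omega2}=0$, whereas $\fa_1$ contains the non-zero morphisms that factor through the generic module.
\end{rem}

\end{document}
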